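\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\Id}{\operatorname{I}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\sprod}[2]{\langle #1,#2\rangle}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\musing}{\mu_{\mathrm{sing}}}
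\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Subordinacy without barriers]{Subordinacy without barriers and a Khan--Pearson theorem for block Jacobi matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Block Jacobi matrix, subordinacy, absolutely continuous spectrum, spectral multiplicity, Weyl function}
\subjclass[2020]{Primary 47B36}

\begin{document}

\begin{abstract}
We prove that nonsubordinacy alone implies absolute continuity, with full multiplicity, for every self-adjoint block Jacobi operator. This removes the barrier from a theorem of Moszy\'nski and \'Swiderski. When a barrier is given, we find the optimal bounds for the spectral density. We then give necessary and sufficient conditions: a two-sided Jitomirskaya--Last inequality with an absolute constant yields a Khan--Pearson theorem, including the absolutely continuous multiplicity, for all block sizes $d$ and without growth assumptions. It uses the norms of solutions over consecutive intervals. Finally, we show that for $d\ge2$ no Borel criterion based on the asymptotics of the norms over the initial intervals $[0,n]$ can describe the absolutely continuous spectrum.
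\end{abstract}

\maketitle

\section{Introduction}

Let $A_n,B_n$, $n\in\NN_0=\{0,1,\ldots\}$, be complex $d\times d$ matrices with $\det A_n\ne0$ and $B_n=B_n^*$. They form the \emph{block Jacobi matrix}
\[
\begin{pmatrix}
B_0&A_0&&\\
A_0^*&B_1&A_1&\\
&A_1^*&B_2&\ddots\\
&&\ddots&\ddots
\end{pmatrix},
\]
and $J$ denotes the maximal operator which it defines in $\ell^2(\NN_0,\CC^d)$. Our only standing assumption is that \emph{$J$ is self-adjoint}. Let $\delta_0:\CC^d\to\ell^2(\NN_0,\CC^d)$ place a vector at the site $0$. The spectral matrix measure, its trace and the matrix Weyl function are
\[
M=\delta_0^*E_J(\cdot)\delta_0,\qquad \mu=\tr M,\qquad W(z)=\delta_0^*(J-z)^{-1}\delta_0 .
\]
Let $L(W)$ be the set of $\la\in\RR$ at which the finite limit $W(\la+i0)$ exists. On this set $D(\la)=\pi^{-1}\Im W(\la+i0)$ is a density of the absolutely continuous (a.c.) part of $M$, and $\rank D$ is the multiplicity function of the a.c.\ part of $J$.

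Put $A_{-1}=-\Id$. By a \emph{solution} for $\la$ we mean a sequence $u=(u_n)_{n\ge-1}$ in $\CC^d$ with
\begin{equation}\label{eq:sol}
(\calL u)_n:=A_{n-1}^*u_{n-1}+B_nu_n+A_nu_{n+1}=\la u_n,\qquad n\ge0 .
\end{equation}
Solutions form a space $\Sol(\la)$, parametrized by the initial data $\vec u=(u_{-1},u_0)\in\CC^{2d}$. \emph{Matrix solutions} are defined likewise, and $Q(\la)$, $P(\la)$ are those with initial data $(\Id,0)$ and $(0,\Id)$. For a sequence $X$ of vectors or matrices, a finite set $I\subset\NN_0$ and $t\ge0$ we write
\[
\norm{X}_I^2=\sum_{n\in I}\norm{X_n}^2,\qquad
\norm{X}_{[0,t]}^2=\sum_{n=0}^{\lfloor t\rfloor}\norm{X_n}^2+(t-\lfloor t\rfloor)\norm{X_{\lfloor t\rfloor+1}}^2 .
\]

For $d=1$ a solution $u\neq0$ is \emph{subordinate} if $\norm u_{[0,n]}/\norm v_{[0,n]}\to0$ for every solution $v$ independent of $u$. Following Gilbert--Pearson \cite{GP}, Khan--Pearson \cite{KP} proved that the set of $\la$ without subordinate solutions is a minimal support of the a.c.\ part of $M$, and that the singular part lives where $P(\la)$ is subordinate. Jitomirskaya--Last \cite{JL} made this quantitative.

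For $d>1$ the known results are partial. Oliveira--Carvalho \cite{OC} obtained a Jitomirskaya--Last inequality whose two sides differ by a condition number, which may be unbounded. They also gave multiplicity criteria when $A_n=A_n^*$ and $A_n^{\pm1}$ are bounded. Wang--Xu--Zhou \cite{WXZ} proved absolute continuity for operators on a strip whose cocycle is partially hyperbolic and bounded on its centre. Berm\'udez-C\'ardenas--Sadel--Taarabt \cite{BST} derived full multiplicity from bounds on transfer matrices. The lack of a complete block analogue of the Khan--Pearson theory is pointed out in \cite[Section 1.1]{MS2}.

The work closest to ours is that of Moszy\'nski--\'Swiderski \cite{MS}. They say that $J$ satisfies the \emph{nonsubordinacy condition} at $\la\in\RR$ if
\begin{equation}\label{eq:nonsub}
\liminf_{n\to\infty}\frac{\norm U_{[0,n]}}{\norm V_{[0,n]}}<\infty
\quad\text{for all non-zero matrix solutions }U,V .
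\end{equation}
A \emph{barrier} on $G\subset\RR$ is a function $\mathfrak b$ such that $\norm U_{[0,t]}^2\le\mathfrak b(\la,t)\norm V^2_{[0,t]}$ for $\la\in G$, $t\ge1$ and all matrix solutions with $\norm{U_{-1}}^2+\norm{U_0}^2=\norm{V_{-1}}^2+\norm{V_0}^2=1$. Their main theorem \cite[Theorem 1.3]{MS} gives the conclusions (a)--(c) below if some barrier satisfies
\[
\beta(\la):=\liminf_{t\to\infty}\mathfrak b(\la,t)<\infty,\qquad\la\in G,
\]
and its proof gives $(8\pi\beta)^{-1}\Id\le D\le8d\beta\pi^{-1}\Id$. Our first result removes the barrier and makes these bounds optimal.

\begin{theorem}\label{thm:A}
Suppose that \eqref{eq:nonsub} holds at every point of a Borel set $G\subset\RR$. Then
\begin{enumerate}[label=(\alph*)]
\item $M$ is absolutely continuous on $G$;
\item $D(\la)$ is invertible for every $\la\in G\cap L(W)$;
\item $J$ is absolutely continuous in $G$, and $\sigma_{\mathrm{ac}}(J)$ contains the essential closure of $G$.
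\end{enumerate}
If $\mathfrak b$ is a barrier on $G$, then at every $\la\in G\cap L(W)$ with $\beta(\la)<\infty$
\begin{equation}\label{eq:sharp}
\frac1{\pi\sqrt{\beta(\la)}}\,\Id\le D(\la)\le\frac{\sqrt{\beta(\la)}}{\pi}\,\Id .
\end{equation}
Each of these bounds is attained, for every $d$ and every value $\beta\ge1$.
\end{theorem}

Condition \eqref{eq:nonsub} is strictly weaker than the barrier condition (Example~\ref{ex:three}), but it is still not necessary, see \cite[Example 5.1]{MS}. To get a characterization we measure solutions on consecutive intervals. Fix $\la\in\RR$. The \emph{Wronskian} of $u,v\in\Sol(\la)$ is
\[
[u,v]=\sprod{\Omega\vec u}{\vec v},\qquad \Omega=\begin{pmatrix}0&-\Id\\ \Id&0\end{pmatrix}.
\]
For a finite interval $I\subset\NN_0$ define the Gram matrix $\Gamma_I$ by $\sprod{\Gamma_I\vec u}{\vec u}=\norm u_I^2$, and set
\[
\nu(I)=\big(\tfrac12\tr(\Gamma_I\Omega\Gamma_I\Omega^*)\big)^{1/2},\qquad
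\norm u_{I,*}=\sup\{|[u,v]|:v\in\Sol(\la),\ \norm v_I\le1\}\in[0,\infty].
\]
A partition $\calI=(I_k)_{k\ge0}$ of $\NN_0$ into consecutive finite intervals is \emph{$\eps$-admissible} if $\eps\,\nu(I_k)\le1$ for all $k$. Taking $I_0,I_1,\ldots$ in turn as long as possible we obtain the \emph{J--L partition} at scale $\eps$. A \emph{chain} from $u$ is a sequence of solutions $u^0=u,u^1,u^2,\ldots$ with $u^k=0$ for large $k$. Put
\begin{equation}\label{eq:Phi}
\Phi_{\eps,\calI}(u)=\inf_{\text{chains from }u}\ \sum_{k\ge0}\Big(\eps\norm{u^k}_{I_k}^2+\eps^{-1}\norm{u^{k+1}-u^{k}}_{I_k,*}^2\Big),
\end{equation}
and write $\Phi_\eps$ when $\calI$ is the J--L partition.

\begin{definition}\label{def:sub}
A solution $u\in\Sol(\la)$ is \emph{chain subordinate} if there are $u^{(\eps)}\in\Sol(\la)$ with $u^{(\eps)}\to u$ and $\Phi_\eps(u^{(\eps)})\to0$ as $\eps\to0^+$. The set of such $u$ is denoted by $\calS(\la)$.
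\end{definition}

This notion involves only Wronskians and truncated norms of solutions at the single real point $\la$. We shall see that $\calS(\la)$ is a linear space, and that for $d=1$ its non-zero elements are exactly the subordinate solutions. Hence the next theorem contains that of Khan--Pearson.

\begin{theorem}\label{thm:B}
For every self-adjoint block Jacobi operator the following hold.
\begin{enumerate}[label=(\roman*)]
\item If $\la\in L(W)$, then $\calS(\la)=\{(Q(\la)+P(\la)W(\la+i0))x:x\in\ker D(\la)\}$. In particular,
\[
\rank D(\la)=d-\dim\calS(\la).
\]
\item For $\musing$-a.e.\ $\la$ we have $P(\la)y\in\calS(\la)$ for all $y\in\Ran\frac{dM}{d\mu}(\la)$. The set of $\la$ such that $P(\la)y\in\calS(\la)$ for some $y\ne0$ supports the singular part of $M$ and is Lebesgue null.
\item The properties \textup{(a)--(c)} hold for a Borel set $G$, with \textup{(b)} understood a.e., if and only if $\calS(\la)=\{0\}$ for all $\la\in G$ outside a set which is null for both $\mu$ and the Lebesgue measure.
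\end{enumerate}
\end{theorem}

Behind it stands Theorem~\ref{thm:main}, a Jitomirskaya--Last inequality which identifies $\Phi_\eps$, up to the factor $3$, with an explicit quadratic form built from $W(\la+i\eps)$.

One would prefer a characterization which, as for $d=1$, uses only the behaviour of $\norm u_{[0,n]}$ as $n\to\infty$. There is none. Call $J$ and $J'$ \emph{asymptotically isometric at $\la$} if some linear bijection $\Theta$ between their solution spaces preserves Wronskians and satisfies $\norm{\Theta u}_{[0,n]}/\norm u_{[0,n]}\to1$ uniformly in $u\ne0$.

\begin{theorem}\label{thm:C}
Let $d\ge2$, $r,r'\in\{0,\ldots,d\}$ and $\Lambda=[1,\frac32]$. There exist self-adjoint block Jacobi operators $J,J'$, asymptotically isometric at every $\la\in\Lambda$ and with a.c.\ multiplicities $r$ and $r'$ a.e.\ on $\Lambda$, if and only if $\{r,r'\}\ne\{0,d\}$.
\end{theorem}

In our examples the $A_n$ are positive and diagonal, unbounded but $O(n^4)$, the Carleman condition $\sum\norm{A_n}^{-1}=\infty$ holds, and $\sum\norm{B_n}<\infty$. Corollary~\ref{cor:nocrit} excludes also the criteria which take the initial data of solutions into account.

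Several of our tools have antecedents. The comparison of solutions by variation of constants comes from \cite{JL}, and the use of the Hilbert--Schmidt norm of its kernel, which is our $\nu$, from \cite{KKL}. Partitions governed by $\det\Gamma_I$ appear for $2\times2$ canonical systems in \cite{LRW}. The minimum principle of Proposition~\ref{prop:var} is in the spirit of Cherkaev--Gibiansky \cite{CG} and Everitt \cite{Ev}. Poltoratski's theorem has been used in subordinacy theory on star-like graphs \cite{Levi}, and the rescaling in Proposition~\ref{prop:orth} follows the scalar idea of Eichinger--Luki\'c--Simanek \cite{ELS}.

Section~\ref{sec:2} collects preliminaries. Section~\ref{sec:3} contains the two-sided inequality and the proof of Theorem~\ref{thm:B}. In Section~\ref{sec:4} we prove Theorem~\ref{thm:A} and a sufficient condition which allows solutions of different sizes. Examples and the proof of Theorem~\ref{thm:C} are in Section~\ref{sec:5}.

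\section{Preliminaries}\label{sec:2}

Scalar products are linear in the first argument, and $|\cdot|$ is the Euclidean norm. For a Hermitian matrix $H$ we write $H[c]=\sprod{Hc}c$. A matrix $T$ is \emph{symplectic} if $T^*\Omega T=\Omega$, or equivalently $T\Omega T^*=\Omega$. The point $\la\in\RR$ is usually fixed and omitted from the notation.

\subsection{Variation of constants}
Let $Y_n=(Q_n\ \ P_n)$, so that $Yc$ is the solution with initial data $c$. For arbitrary sequences put $[f,g]_n=\sprod{A_nf_{n+1}}{g_n}-\sprod{f_n}{A_ng_{n+1}}$. Then
\begin{equation}\label{eq:green}
[f,g]_n-[f,g]_{n-1}=\sprod{(\calL f)_n}{g_n}-\sprod{f_n}{(\calL g)_n},\qquad n\ge0 .
\end{equation}
In particular $[u,v]_n=[u,v]_{-1}=[u,v]$ for solutions.

Given any $f=(f_n)_{n\ge-1}$, let $h=(\calL-\la)f$, and let $Yc_n$ be the solution which agrees with $f$ at the sites $n-1$ and $n$. Taking for $g$ in \eqref{eq:green} an arbitrary solution we get
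\begin{equation}\label{eq:voc}
\Omega(c_{n+1}-c_n)=Y_n^*h_n,\qquad f_n=Y_nc_n=Y_nc_{n+1},\qquad n\ge0 .
\end{equation}
Since the $A_n$ are invertible, $c_0$ and $h$ can be prescribed freely. Hence
\begin{equation}\label{eq:neutral}
Y_n\Omega Y_n^*=P_nQ_n^*-Q_nP_n^*=0 .
\end{equation}

\subsection{Gram matrices}
Let $H_n=Y_n^*Y_n$, so that $\Gamma_I=\sum_{n\in I}H_n$. Denote by $\theta_n=\theta_n(t)\in[0,1]$ the weight of the site $n$ in $\norm\cdot^2_{[0,t]}$, and put
\[
\Gamma_t=\sum_n\theta_nH_n,\qquad\tau_t=\tr\Gamma_t,\qquad\nu(t)=\big(\tfrac12\tr(\Gamma_t\Omega\Gamma_t\Omega^*)\big)^{1/2}.
\]
As a function of a matrix $\Gamma\ge0$, the quantity $\nu$ is monotone and homogeneous, and it does not change under $\Gamma\mapsto T^*\Gamma T$ for symplectic $T$. If $g$ is the least eigenvalue of $\Gamma$, then
\begin{equation}\label{eq:nubounds}
\tfrac12\,g\tr\Gamma\le\nu^2\le(\tr\Gamma)^2 .
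\end{equation}

We have $\tau_t\to\infty$. Otherwise $Px$ and $Qx$ would be in $\ell^2$ for all $x$, with $(J-\la)Px=0$ and $(J-\la)Qx=\delta_0x$, and self-adjointness would give $|x|^2=\sprod{(J-\la)Qx}{Px}=0$. Since $\Gamma_{\{p,p+1\}}>0$, \eqref{eq:nubounds} shows that $\nu(t)\to\infty$, and that $\nu(\{p,\ldots,n\})\to\infty$ as $n\to\infty$. Also $\nu(\{p\})=0$ by \eqref{eq:neutral}. Thus the J--L partition is well defined.

\begin{lemma}\label{lem:volterra}
Let $f,h,c_n$ be as in \eqref{eq:voc}, and let $I$ be a finite interval with first point $p$. Then
\[
\norm{f-Yc_p}_I\le\nu(I)\norm h_I,\qquad\norm{f-Yc_0}_{[0,t]}\le\nu(t)\norm h_{[0,t]} .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:voc}, $f_n-Y_nc_p=-\sum_{p\le k<n}Y_n\Omega Y_k^*h_k$. The number $\tr(H_n\Omega H_k\Omega^*)=\norm{Y_n\Omega Y_k^*}_{\mathrm{HS}}^2$ is symmetric in $n,k$ and vanishes for $n=k$. Hence
\[
\nu(I)^2=\sum_{k,n\in I,\ k<n}\norm{Y_n\Omega Y_k^*}_{\mathrm{HS}}^2,\qquad
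\nu(t)^2=\sum_{k<n}\theta_n\theta_k\norm{Y_n\Omega Y_k^*}_{\mathrm{HS}}^2 .
\]
As $\theta_k=1$ whenever $k<n$ and $\theta_n>0$, both claims follow from the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Boundary limits of the matrix Weyl function}\label{sec:weyl}
We use the following standard facts, see \cite{GT} and \cite[Section 2]{MS}. The operator $J$ is unitarily equivalent to multiplication by the variable in $L^2(M)$. For $\Im z>0$ we have $\Im W(z)>0$, and the solution for $z$ with initial data $(x,W(z)x)$ equals $(J-z)^{-1}\delta_0x$ on $\NN_0$. The set $\RR\setminus L(W)$ is Lebesgue null, and $\Im\tr W(\la+i\eps)\to\infty$ for $\musing$-a.e.\ $\la$.

Poltoratski's theorem \cite{Pol,JaL} states that for a finite measure $\mu$ on $\RR$ and $g\in L^1(\mu)$, the ratio of the Cauchy transforms of $g\mu$ and $\mu$ at $\la+i\eps$ tends to $g(\la)$ for $\musing$-a.e.\ $\la$. Applied to the entries of $M$ it gives
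\begin{equation}\label{eq:polt}
\lim_{\eps\to0^+}\frac{W(\la+i\eps)}{\tr W(\la+i\eps)}=\frac{dM}{d\mu}(\la)\quad\text{for $\musing$-a.e.\ }\la .
\end{equation}

\section{A chain approach to two-sided estimates of the matrix Weyl function}\label{sec:3}

\subsection{The energy matrix}
Write $W_\eps=W(\la+i\eps)$, and $W_0=W(\la+i0)$ when this limit exists. Define a positive $2d\times2d$ matrix $\calE_\eps$ by
\begin{equation}\label{eq:E}
\calE_\eps[(x,y)]=\big|(\Im W_\eps)^{1/2}x\big|^2+\big|(\Im W_\eps)^{-1/2}\big(y-(\Re W_\eps)x\big)\big|^2 .
\end{equation}
The map which sends $(x,y)$ to the pair of vectors on the right-hand side is symplectic. So $\calE_\eps$ is symplectic too, that is,
\begin{equation}\label{eq:Einv}
\calE_\eps^{-1}=\Omega^*\calE_\eps\Omega .
\end{equation}
Note also that
\begin{equation}\label{eq:EW}
\calE_\eps[(x,W_\eps x)]=2\sprod{(\Im W_\eps)x}x .
\end{equation}

\subsection{The main result and its consequences}

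\begin{theorem}\label{thm:main}
For every $\la\in\RR$, $\eps>0$ and every $\eps$-admissible partition $\calI$,
\[
\tfrac13\,\calE_\eps[\vec u]\le\Phi_{\eps,\calI}(u)\le3\,\calE_\eps[\vec u],\qquad u\in\Sol(\la).
\]
\end{theorem}

For example, $\Phi_{\eps,\calI}(Py)$ equals $\sprod{(\Im W_\eps)^{-1}y}y$ up to the factor $3$. The theorem is proved in the next subsection. It shows that
\begin{equation}\label{eq:Schar}
u\in\calS(\la)\iff\text{there are }c_\eps\to\vec u\text{ with }\calE_\eps[c_\eps]\to0\text{ as }\eps\to0^+ .
\end{equation}
Thus $\calS(\la)$ is a linear space, and any admissible partitions may be used in Definition~\ref{def:sub}.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
(i) Let $x\in\ker\Im W_0$. Then $(x,W_\eps x)\to(x,W_0x)$, and the energy \eqref{eq:EW} tends to $0$. So $(Q+PW_0)x\in\calS(\la)$. Conversely, let $(x_\eps,y_\eps)\to(x,y)$ and $\calE_\eps[(x_\eps,y_\eps)]\to0$. The first term of \eqref{eq:E} gives $(\Im W_0)x=0$. The second gives
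\[
|y_\eps-(\Re W_\eps)x_\eps|^2\le\norm{\Im W_\eps}\,\calE_\eps[(x_\eps,y_\eps)]\to0,
\]
so $y=(\Re W_0)x=W_0x$.

(ii) Let $\la$ satisfy \eqref{eq:polt} and $|\tr W_\eps|\to\infty$. For $x\in\CC^d$ put $c_\eps=(x,W_\eps x)/\tr W_\eps$. Then $c_\eps\to(0,\frac{dM}{d\mu}(\la)x)$, and by \eqref{eq:EW}
\[
\calE_\eps[c_\eps]\le\frac{2|x|^2\,\Im\tr W_\eps}{|\tr W_\eps|^2}\to0 .
\]
This proves the first claim. As $\frac{dM}{d\mu}$ has trace one $\mu$-a.e., the set in question supports $\musing$. By (i) it is disjoint from $L(W)$, so it is Lebesgue null.

(iii) If $\calS(\la)=\{0\}$ on $G$ outside such a null set, then (a) follows from (ii) and (b) from (i). Property (c) follows from (a), (b) and the representation of $J$ in $L^2(M)$. Conversely, (b) and (i) give $\calS(\la)=\{0\}$ outside a Lebesgue null subset of $G$, which is $\mu$-null by (a).
\end{proof}

\subsection{The proof of the main result}
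We start with an exact minimum principle. Norms without a subscript are those of $\ell^2(\NN_0,\CC^d)$.

\begin{proposition}\label{prop:var}
For $c\in\CC^{2d}$,
\[
\calE_\eps[c]=\inf\big\{\eps\norm f^2+\eps^{-1}\norm{(\calL-\la)f}^2:\ f\text{ finitely supported},\ (f_{-1},f_0)=c\big\}.
\]
\end{proposition}

\begin{proof}
Let $c=(x,y)$ and $z=\la+i\eps$. Regarding $f$ as a sequence on $\NN_0$ we have $h:=(\calL-\la)f=(J-\la)f-\delta_0x$. Finitely supported sequences form a core of $J$, because the maximal operator is self-adjoint. So we may take the infimum over all $f$ in the domain of $J$ with $f_0=y$.

Put $g=h-i\eps f=(J-z)f-\delta_0x$. Since $\Im\sprod hf=\Im\sprod yx$,
\[
\eps\norm f^2+\eps^{-1}\norm h^2=\eps^{-1}\norm g^2+2\Im\sprod yx .
\]
The map $f\mapsto g$ is a bijection of the domain of $J$ onto $\ell^2$. The condition $f_0=y$ reads $Kg=y-W_\eps x$, where $K=\delta_0^*(J-z)^{-1}$. As $KK^*=\eps^{-1}\Im W_\eps$, the least value of $\eps^{-1}\norm g^2$ is $|(\Im W_\eps)^{-1/2}(y-W_\eps x)|^2$. With $a=(\Im W_\eps)^{1/2}x$ and $b=(\Im W_\eps)^{-1/2}(y-(\Re W_\eps)x)$ this equals
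\[
|b-ia|^2=|a|^2+|b|^2-2\Im\sprod ba=\calE_\eps[c]-2\Im\sprod yx .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $p_k$ be the first point of $I_k$. Take a finitely supported $f$ with initial data $\vec u$, and let $h,c_n$ be as in \eqref{eq:voc}. The solutions $u^k=Yc_{p_k}$ form a chain from $u$. Summing \eqref{eq:voc} over $I_k$ we get
\begin{equation}\label{eq:jump}
[u^{k+1}-u^k,v]=\sum_{n\in I_k}\sprod{h_n}{v_n},\qquad v\in\Sol(\la),
\end{equation}
so $\norm{u^{k+1}-u^k}_{I_k,*}\le\norm h_{I_k}$. By Lemma~\ref{lem:volterra} and admissibility,
\begin{equation}\label{eq:close}
\norm{f-u^k}_{I_k}\le\eps^{-1}\norm h_{I_k}.
\end{equation}
Hence the $k$th term of \eqref{eq:Phi} is at most $2\eps\norm f_{I_k}^2+3\eps^{-1}\norm h_{I_k}^2$. Summing over $k$ and applying Proposition~\ref{prop:var} we obtain the upper bound.

Conversely, take a chain from $u$ for which the sum in \eqref{eq:Phi} is finite. Then $v\mapsto[u^{k+1}-u^k,v]$ is a well-defined antilinear functional of the restriction of $v$ to $I_k$, with norm $\norm{u^{k+1}-u^k}_{I_k,*}$. By the Riesz theorem we can define $h$ on each $I_k$ so that \eqref{eq:jump} holds and $\norm h_{I_k}=\norm{u^{k+1}-u^k}_{I_k,*}$. Let $f$ solve $(\calL-\la)f=h$ with initial data $\vec u$. By \eqref{eq:voc} and induction, $Yc_{p_k}=u^k$ for all $k$. Therefore $f$ is finitely supported and \eqref{eq:close} holds. Consequently
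\[
\eps\norm f_{I_k}^2+\eps^{-1}\norm h_{I_k}^2\le2\eps\norm{u^k}_{I_k}^2+3\eps^{-1}\norm{u^{k+1}-u^k}_{I_k,*}^2,
\]
and Proposition~\ref{prop:var} gives the lower bound.
\end{proof}

\section{Sufficient conditions for absolute continuity}\label{sec:4}

\subsection{Nonsubordinacy without a barrier}
First we record what can be read from the initial intervals.

\begin{proposition}\label{prop:initial}
Let $t\ge1$ and $\eps=1/\nu(t)$. Then
\begin{equation}\label{eq:oneblock}
\frac{\Gamma_t}{2\nu(t)}\le\calE_\eps\le2\nu(t)\,\Omega\Gamma_t^{-1}\Omega^* .
\end{equation}
Every $u\in\calS(\la)$ satisfies
\begin{equation}\label{eq:small}
\norm u_{[0,t]}^2=o(\tau_t),\qquad t\to\infty .
\end{equation}
If $d=1$, then a solution $u\ne0$ belongs to $\calS(\la)$ if and only if it is subordinate.
\end{proposition}

\begin{proof}
Let $f$ be finitely supported with initial data $c$, and $h=(\calL-\la)f$. By Lemma~\ref{lem:volterra},
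\[
\eps\,\Gamma_t[c]\le\eps\big(\norm f+\eps^{-1}\norm h\big)^2\le2\big(\eps\norm f^2+\eps^{-1}\norm h^2\big).
\]
Proposition~\ref{prop:var} gives the first inequality in \eqref{eq:oneblock}. The second follows by inversion and \eqref{eq:Einv}.

If $c_\eps$ is as in \eqref{eq:Schar}, then
\[
\norm u_{[0,t]}\le\big(2\nu(t)\,\calE_\eps[c_\eps]\big)^{1/2}+\tau_t^{1/2}|\vec u-c_\eps| .
\]
Since $\nu(t)\le\tau_t$ and $\eps\to0$ as $t\to\infty$, we get \eqref{eq:small}.

Let $d=1$ and $u\neq0$. Then \eqref{eq:small} is equivalent to subordinacy, because $\tau_t\asymp\norm u^2_{[0,t]}+\norm v^2_{[0,t]}$ for $v$ independent of $u$. By \eqref{eq:neutral} the matrix $\Gamma_t$ is real. Denoting its eigenvalues by $g_-\le g_+$, we therefore have $\nu(t)^2=g_-g_+$, and \eqref{eq:oneblock} gives $\calE_\eps\le2\Gamma_t/\nu(t)$. Suppose that \eqref{eq:small} holds. Then $g_-/g_+\to0$, and the projection $c(t)$ of $\vec u$ onto the lower eigenspace tends to $\vec u$. Moreover $\calE_\eps[c(t)]\le2|\vec u|^2(g_-/g_+)^{1/2}\to0$. As $\nu(t)$ is continuous, all small $\eps$ are covered, so $u\in\calS(\la)$.
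\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}\textup{(a)--(c)}]
By Theorem~\ref{thm:B} it suffices to show that \eqref{eq:nonsub} implies $\calS(\la)=\{0\}$. Let $U=Q+iP$. By \eqref{eq:neutral} we have $U_nU_n^*=Y_nY_n^*$, so $\norm U_{[0,n]}^2\ge\tau_n/d$. Suppose that $0\ne u\in\calS(\la)$, and let $V$ be the matrix solution with first column $u$ and the other columns zero. By \eqref{eq:small}, $\norm U_{[0,n]}/\norm V_{[0,n]}\to\infty$, which contradicts \eqref{eq:nonsub}.
\end{proof}

By Theorem~\ref{thm:B}(ii), the same proof gives (a) if \eqref{eq:nonsub} is assumed only for $V$ with $V_{-1}=0$.

\subsection{The optimal bounds for the density}
Suppose that $\la\in L(W)$ and $\Im W_0>0$. Put
\[
\calN_+=\{(x,W_0x):x\in\CC^d\},\qquad\calN_-=\{(x,W_0^*x):x\in\CC^d\}.
\]
Consider the Hermitian form $q(c)=\sprod{i\Omega c}c$, that is, $q(x,y)=2\Im\sprod yx$. It is positive definite on $\calN_+$ and negative definite on $\calN_-$, and these subspaces are $q$-orthogonal. In particular $\CC^{2d}=\calN_+\dotplus\calN_-$.

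\begin{proposition}\label{prop:orth}
If $\Gamma$ is a limit point of $\Gamma_t/\tau_t$ as $t\to\infty$, then $\sprod{\Gamma c_+}{c_-}=0$ for all $c_\pm\in\calN_\pm$.
\end{proposition}

\begin{proof}
For $\zeta\in\CC$ let $T_t(\zeta)$ be the product of the matrices $\Id-\zeta\theta_n\Omega H_n$, with $n$ increasing from right to left. Let $f$ be the solution for $\la+\zeta$ with initial data $c$. For this $f$, \eqref{eq:voc} reads $c_{n+1}=(\Id-\zeta\Omega H_n)c_n$. Since $H_n\Omega H_n=0$,
\[
(\Id-\zeta\theta_n\Omega H_n)^*\,\Omega\,(\Id-\zeta\theta_n\Omega H_n)=\Omega+2i(\Im\zeta)\theta_nH_n,
\]
and therefore
\begin{equation}\label{eq:flux}
q(T_t(\zeta)c)=q(c)-2(\Im\zeta)\norm f_{[0,t]}^2 .
\end{equation}
If $\Im\zeta>0$ and $c=(x,W(\la+\zeta)x)$, then $q(c)=2(\Im\zeta)\norm f^2$, so \eqref{eq:flux} is non-negative.

The entire functions $w\mapsto T_t(w/\tau_t)^{\pm1}$ are bounded by $e^{|w|}$, because $(\Omega H_n)^2=0$ and $\sum\theta_n\norm{H_n}\le\tau_t$. Along a subsequence of the sequence defining $\Gamma$, the functions $T_t(w/\tau_t)$ thus converge locally uniformly to an entire function $T(w)$ with invertible values, $T(0)=\Id$ and $T'(0)=-\Omega\Gamma$. By Lindel\"of's theorem, applied to the Herglotz functions $\sprod{W(\cdot)x}x$, we have $W(\la+w/\tau_t)\to W_0$ for $\Im w>0$. Passing to the limit in \eqref{eq:flux} and using continuity, we find that for $\Im w\ge0$
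\[
q\ge0\ \text{ on }T(w)\calN_+,\qquad q\le0\ \text{ on }T(w)\calN_-,
\]
and that $T(w)$ preserves $q$ for real $w$.

Give $\calN_\pm$ the scalar products $\pm q$. Then $T(w)\calN_\pm$ is the graph of a contraction $\kappa_\pm(w):\calN_\pm\to\calN_\mp$, which is holomorphic for $\Im w>0$ and continuous for $\Im w\ge0$. For real $w$ the two graphs are $q$-orthogonal, which means that $\kappa_+(w)=\kappa_-(w)^*$. So the bounded harmonic function $\kappa_+-\kappa_-^*$ vanishes in the upper half-plane. Hence $\kappa_+$ is both holomorphic and antiholomorphic, and $\kappa_+\equiv\kappa_+(0)=0$. Thus $T(w)\calN_+=\calN_+$, and differentiation at $0$ gives $\Omega\Gamma\calN_+\subset\calN_+$. Finally, $\sprod{\Gamma c_+}{c_-}=-\sprod{\Omega(\Omega\Gamma c_+)}{c_-}=0$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:sharp}]
By (b) we have $\Im W_0>0$, so \eqref{eq:E} defines $\calE_0$. A direct computation shows that $R=i\Omega\calE_0$ equals $\pm\Id$ on $\calN_\pm$. Testing the barrier on matrix solutions with one non-zero column, we see that the ratio of the extreme eigenvalues of $\Gamma_t$ is at most $\mathfrak b(\la,t)$. So $\Gamma_t/\tau_t$ has a limit point $\Gamma>0$ for which this ratio is at most $\beta$. By Proposition~\ref{prop:orth}, $\Gamma[Rc]=\Gamma[c]$ for all $c$. Hence $\norm{\calE_0}=\norm R\le\sqrt\beta$. Taking $y=0$ and then $x=0$ in \eqref{eq:E} we obtain $\Im W_0\le\sqrt\beta\,\Id$ and $(\Im W_0)^{-1}\le\sqrt\beta\,\Id$. Sharpness is shown in Example~\ref{ex:sharp}.
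\end{proof}

\subsection{A comparison principle}
Only the orders of magnitude of the local norms matter in \eqref{eq:Phi}. This gives a condition in which each solution is compared with just one other solution.

\begin{corollary}\label{cor:comp}
Let $K\geq1$ and let $\calI=(I_k)$ be a partition with $\sup_k\nu(I_k)<\infty$.
\begin{enumerate}[label=(\roman*)]
\item Let $\Theta$ be a Wronskian-preserving linear bijection of $\Sol(\la)$ onto the solution space of another self-adjoint block Jacobi operator $J'$. If $K^{-1}\norm u_{I_k}\le\norm{\Theta u}_{I_k}\le K\norm u_{I_k}$ for all $u,k$, then $\Theta\calS(\la)=\calS'(\la)$.
\item Let $\tilde u$ be the solution with initial data $(-u_0,u_{-1})$. If $\norm{\tilde u}_{I_k}\le K\norm u_{I_k}$ for all $u,k$, then $\calS(\la)=\{0\}$, and $(3K)^{-1}\Id\le\Im W_\eps\le3K\Id$ for small $\eps$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (i) we have $\nu'(I_k)\le K^2\nu(I_k)$, so for small $\eps$ the partition is admissible for both operators. The dual norms are also comparable with constant $K$. By Theorem~\ref{thm:main}, the forms $\calE'_\eps[\Theta c]$ and $\calE_\eps[c]$ agree up to the factor $9K^2$, and \eqref{eq:Schar} applies. In (ii) we use this with $J'=J$ and $\Theta=\Omega$, which is allowed since $\Omega^2=-\Id$. By \eqref{eq:Einv}, $\calE_\eps^{-1}$ and $\calE_\eps$ agree up to the factor $9K^2$. So $(3K)^{-1}\Id\le\calE_\eps\le3K\Id$, which gives both claims.
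\end{proof}

\section{Examples and counterexamples}\label{sec:5}

The operators constructed below satisfy the Carleman condition, so they are self-adjoint \cite[Theorem VII.2.9]{Ber}.

\subsection{Sharpness and strictness}

\begin{example}\label{ex:sharp}
Let $A_n=a\Id$ with $a>0$, $B_n=0$ and $\la=0$. Then $D(0)=(\pi a)^{-1}\Id$, and uniformly in $U$
\[
\norm U_{[0,t]}^2=\big(\tfrac t2+O(1)\big)\big(\norm{U_0}^2+a^{-2}\norm{U_{-1}}^2\big).
\]
So the smallest barrier has $\beta(0)=\max(a^2,a^{-2})$. The lower bound in \eqref{eq:sharp} is attained for $a\ge1$, and the upper one for $a\le1$.
\end{example}

\begin{example}\label{ex:three}
Let $B_n=0$ and $A_n=\diag(a_n^{(1)},\ldots,a_n^{(d)})$. Suppose that each $a=a^{(j)}$ satisfies $0<a_n\to\infty$ and $a_{n-1}/a_n\to1$, and that $(1/a_n)$ and $(a_{n-1}/a_n)$ have bounded variation. By the scalar case of \cite[Theorem 2]{Sw}, for each $\la\in\RR$ and uniformly in $u\in\Sol(\la)$ and $n\geq1$,
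\[
|u_{n-1}|^2+|u_n|^2\asymp\sum_{j=1}^d\frac{|u_{-1}^{(j)}|^2+|u_0^{(j)}|^2}{a_n^{(j)}},
\]
where $u^{(j)}$ is the $j$th component. So Corollary~\ref{cor:comp}(ii) applies with $I_k=\{2k,2k+1\}$. This covers $a_n^{(j)}=(n+1)^{\alpha_j}$ with distinct $\alpha_j\in(0,1]$, the case of \cite[Example 5.1]{MS}, in which \eqref{eq:nonsub} fails.

Now let $d=3$ and
\[
a_n^{(j)}=(n+3)^{\frac12+\frac1{10}\sin(\log\log(n+3)+2\pi j/3)} .
\]
The above assumptions hold, and $\sum_{k\le n}1/a_k^{(j)}\asymp n/a_n^{(j)}$. Each $a_n^{(j)}$ is the smallest of the three for infinitely many $n$. Hence $\limsup\norm u_{[0,n]}^2/\tau_n>0$ for all $u\ne0$, and \eqref{eq:nonsub} holds on $\RR$. However, the largest and the smallest of the three sines always differ by at least $\frac32$. So every barrier satisfies $\mathfrak b(\la,t)\ge c(\la)t^{3/20}$ with $c(\la)>0$, and the barrier condition fails at every $\la$.
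\end{example}

\subsection{The norms on initial intervals do not determine the multiplicity}
We prove Theorem~\ref{thm:C}, beginning with the excluded pair.

\begin{lemma}\label{lem:excl}
Let $\la\in L(W)$. If $\rank D(\la)=d$, then $\tau_t/\nu(t)$ stays bounded as $t\to\infty$. If $D(\la)=0$, then $\tau_t/\nu(t)\to\infty$.
\end{lemma}

\begin{proof}
In the first case $\calE_\eps$ is bounded as $\eps\to0^+$, and we apply \eqref{eq:oneblock}. In the second case $W_0$ is Hermitian, so its graph $\calN$ satisfies $\calN^\perp=\Omega\calN$. By Theorem~\ref{thm:B}(i) and \eqref{eq:small}, every limit point $\Gamma$ of $\Gamma_t/\tau_t$ vanishes on $\calN$. Then $\Omega\Ran\Gamma\subset\calN$, so $\Gamma\Omega\Gamma=0$. Hence $\nu(t)/\tau_t\to0$.
\end{proof}

For asymptotically isometric operators $\tau'_n\asymp\tau_n$ and $\nu'(n)\asymp\nu(n)$. Thus $\{r,r'\}=\{0,d\}$ is impossible.

For the other pairs we use one ``visible'' channel and $d-1$ ``hidden'' ones. A trace class coupling copies the coordinates of the hidden solution into the visible channel. The copy is kept there for so long that it dominates the norm, and it is the same whatever the spectral type of the hidden channels.

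\subsubsection*{Step 1: the operator}
Let $\gamma_j=2^{-3^{j+1}}$ and $N_j=\gamma_j^{-3}$ for $j\ge0$. Then $\gamma_{j+1}=\gamma_j^3$ and $4$ divides $N_j$. Put
\[
n_0=0,\qquad n_{j+1}=n_j+N_j+2,\qquad S_j=\{n_j+1,\ldots,n_j+N_j\}.
\]
Let $S_j^0$ consist of the last $4j+4$ sites of $S_j$, and let $S_j^1=S_j\setminus S_j^0$. The sites outside $\bigcup_jS_j$, namely $0$ and $n_j-1,n_j$ for $j\ge1$, are called \emph{heavy}.

There are two parameters. The first is a matrix $m=\diag(m^{(1)},\ldots,m^{(d-1)})$ with $m^{(i)}\in\{1,3\}$. We put $m_n=m$ at heavy sites, $m_n=\gamma_j\Id$ on $S_j^0$, and $m_n=\gamma_j^4\Id$ on $S_j^1$. The second is a sequence $(a_n)_{n\geq0}$. In the \emph{free case} $a_n\equiv1$. In the \emph{cut case} $a_{n_j-1}=2^{-j}$ for $j\ge1$, and $a_n=1$ otherwise. With vectors $v_n\in\RR^{d-1}$, which are chosen in Step 2 and vanish outside $\bigcup_jS_j^0$, let
\[
A_n=\begin{pmatrix}a_n&0\\0&(m_nm_{n+1})^{-1/2}\end{pmatrix},\qquad
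B_n=\begin{pmatrix}0&v_n^*m_n^{-1/2}\\m_n^{-1/2}v_n&0\end{pmatrix}.
\]
The Carleman condition holds because $\norm{A_{n_j-1}}\le1$. For $j\ge1$ and $n_j\le n<n_{j+1}$ we have $\norm{A_n}\le\gamma_j^{-4}=N_{j-1}^4\le n^4$.

Write $u_n=(x_n,m_n^{1/2}w_n)$ with $x_n\in\CC$ and $w_n\in\CC^{d-1}$. Equation \eqref{eq:sol} for $n=0$ only determines $u_{-1}$, and for $n\ge1$ it becomes
\begin{equation}\label{eq:system}
\begin{aligned}
a_{n-1}x_{n-1}+a_nx_{n+1}+\sprod{w_n}{v_n}&=\la x_n,\\
w_{n-1}+w_{n+1}+x_nv_n&=\la m_nw_n .
\end{aligned}
\end{equation}
From now on $\la\in\Lambda$, and $\lesssim$ denotes an inequality up to a factor $e^{C(j+1)^2}$, where $C$ depends only on $d$. Such factors are negligible against any positive power of $\gamma_j$.

\subsubsection*{Step 2: the reference system and the coupling}
The \emph{reference system} is \eqref{eq:system} with $v_n$ and $m_n$ replaced by $0$ on every $S_j$. Write its solutions as $x_n=X_n\xi$ and $w_n=Z_n\eta$, where $\xi=(x_0,x_1)$ and $\eta=(w_0,w_1)$. Let $(\omega_l)_{l\geq0}$ solve
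\begin{equation}\label{eq:omega}
\omega_{l-1}+\omega_{l+1}=\la m\,\omega_l,\qquad(\omega_0,\omega_1)=\eta .
\end{equation}
Since $4$ divides $N_j$, induction on $j$ shows that for $0\le k\le N_j+1$
\begin{equation}\label{eq:Z}
Z_{n_j+k}\,\eta=(-1)^{\lfloor k/2\rfloor}
\begin{cases}\omega_{2j}&k\text{ even},\\ \omega_{2j+1}&k\text{ odd}.\end{cases}
\end{equation}
On $S_j$ the sequence $X$ coincides with a solution of $\Delta X=\la X$ on $\ZZ$, where $(\Delta x)_n=x_{n-1}+x_{n+1}$. The transfer matrices of this equation are bounded uniformly for $\la\in\Lambda$. Only $2j+2$ other steps occur up to the site $n_{j+1}$, each bounded together with its inverse by $C2^{j}$. Therefore
\begin{equation}\label{eq:XZ}
1\lesssim\norm{X_n}\lesssim1,\qquad\norm{Z_n}\lesssim1,\qquad|\xi|\lesssim|X_n\xi|+|X_{n+1}\xi|,\qquad n\le n_{j+1}.
\end{equation}

Let $(i(j),s(j))$ run through $\{1,\ldots,d-1\}\times\{0,1\}$ periodically, with period $2d-2$. Denote by $\pi_j(\eta)$ the $i(j)$th coordinate of $\omega_{s(j)}$. Any $2d-2$ consecutive $\pi_j$ are thus all the coordinate functionals on $\CC^{2d-2}$. Solving \eqref{eq:omega} backwards we get
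\[
\pi_j(\eta)=p_j(\la)\,\omega_{2j}^{(i(j))}+q_j(\la)\,\omega_{2j+1}^{(i(j))},
\]
where $p_j,q_j$ are real polynomials of degree at most $2j$, depending on $m$, with coefficients $\lesssim1$. The polynomial $p_j$ has the parity of $s(j)$, and $q_j$ has the opposite parity. Let $k_j=n_j+N_j-2j-2+s(j)$, let $\mathbf 1_{k_j}$ be the indicator of this site, and define
\[
v_n=\gamma_j(-1)^{\lfloor(n-n_j)/2\rfloor}\big((p_j+q_j)(\Delta)\mathbf 1_{k_j}\big)_n\,e_{i(j)},\qquad n\in S_j,
\]
where $(e_i)$ is the standard basis. These vectors vanish outside $S_j^0$, and
\begin{equation}\label{eq:sums}
\sum_{n\in S_j}\big(|v_n|+\norm{m_n}\big)\lesssim\gamma_j,\qquad\sum_{n\in S_j}\norm{B_n}\lesssim\gamma_j^{1/2}.
\end{equation}
The sequence $p_j(\Delta)\mathbf 1_{k_j}$ lives where $n-n_j$ is even, and $q_j(\Delta)\mathbf 1_{k_j}$ where it is odd. Moreover $\sum_nX_n^*(p_j(\Delta)\mathbf 1_{k_j})_n=p_j(\la)X_{k_j}^*$, and likewise for $q_j$. With \eqref{eq:Z} this gives the key identity
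\begin{equation}\label{eq:key}
\sum_{n\in S_j}\sprod{Z_n\eta}{v_n}\,X_n^*=\gamma_j\,\pi_j(\eta)\,X_{k_j}^* .
\end{equation}
Its right-hand side does not depend on $m$.

\subsubsection*{Step 3: asymptotic coordinates}
Given a solution of \eqref{eq:system} and $n\ge1$, let $b_n=(\xi_n,\eta_n)$ be the parameters of the reference solution which agrees with it at $n-1$ and $n$. Then $x_n=X_n\xi_n=X_n\xi_{n+1}$, and similarly for $w_n$. At heavy sites $b_n=b_{n+1}$. For $n\in S_j$ we get, as in \eqref{eq:voc},
\begin{equation}\label{eq:steps}
\xi_n=\xi_{n+1}+\sprod{w_n}{v_n}\,\Omega X_n^*,\qquad
\eta_n=\eta_{n+1}+\Omega Z_n^*(x_nv_n-\la m_nw_n),
\end{equation}
with $\Omega$ of the appropriate size. Thus $b_n=(\Id+F_n)b_{n+1}$, where $\sum_{n\in S_j}\norm{F_n}\lesssim\gamma_j$ by \eqref{eq:XZ} and \eqref{eq:sums}. Each map $u\mapsto b_n$ is bijective, and $\sum_n\norm{F_n}<\infty$. So $b_n$ has a limit $b=(\xi,\eta)$, the map $u\mapsto b$ is a linear bijection, and
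\begin{equation}\label{eq:tail}
|b_n-b|\lesssim\gamma_j|b|,\qquad n\ge\max(1,n_j-1).
\end{equation}
Computing the Wronskian of two solutions $u,\bar u$ at a large $n$ and passing to the limit, we find $[u,\bar u]=-\sprod{\Omega\xi}{\bar\xi}-\sprod{\Omega\eta}{\bar\eta}$, where $(\bar\xi,\bar\eta)$ is the limit belonging to $\bar u$.

Let $J,J'$ be built from the same $(a_n)$ and from matrices $m,m'$. Let $\Theta$ match the solutions which have the same limit $b$. By the last formula, $\Theta$ preserves Wronskians.

\subsubsection*{Step 4: the norms}
Put $\chi_j=\Omega X_{k_j}^*$ and define
\[
\hat x_n=X_n\big(\xi+\gamma_j\pi_j(\eta)\chi_j\big)\quad\text{for }n\in S_j^1,\qquad \hat x_n=0\quad\text{outside }\textstyle\bigcup_jS_j^1 .
\]
For fixed $b$ this sequence does not depend on $m$. For $n\in S_j^1$, \eqref{eq:steps} gives
\[
\xi_n=\xi_{n_{j+1}-1}+\sum_{k\in S_j^0}\sprod{Z_k\eta_k}{v_k}\,\Omega X_k^* .
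\]
By \eqref{eq:tail} and \eqref{eq:sums}, replacing $\xi_{n_{j+1}-1}$ by $\xi$ and $\eta_k$ by $\eta$ causes an error $\lesssim\gamma_j^2|b|$. So \eqref{eq:key} yields $|x_n-\hat x_n|\lesssim\gamma_j^2|b|$ on $S_j^1$. As $N_j\gamma_j^4\le1$, we get $\norm{x-\hat x}_{S_j^1}\lesssim|b|$. Up to $n_{j+1}$ there are $\lesssim1$ sites outside the sets $S_l^1$. Also $|x_n|+|w_n|\lesssim|b|$ for $n\le n_{j+1}$, and $\sum_{n\le n_{j+1}}\norm{m_n}\lesssim1$. Altogether
\begin{equation}\label{eq:err}
\big|\,\norm u_{[0,n]}-\norm{\hat x}_{[0,n]}\big|\lesssim|b|,\qquad n_j\le n\le n_{j+1}.
\end{equation}

On the other hand, $S_l^1$ has at least $N_l/2$ sites, so \eqref{eq:XZ} gives
\[
|\xi+\gamma_l\pi_l(\eta)\chi_l|\lesssim\gamma_l^{3/2}\norm{\hat x}_{[0,n_j]},\qquad l<j .
\]
Let $j$ be large and $j-4d\le l<l'=l+2d-2<j$. Then $\pi_l=\pi_{l'}$, and $\gamma_l\lesssim|\gamma_l\chi_l-\gamma_{l'}\chi_{l'}|$ because $\gamma_{l'}\le\gamma_l^3$. Comparing the last display for $l$ and $l'$ we obtain $|\pi_l(\eta)|+|\xi|\lesssim\gamma_l^{1/2}\norm{\hat x}_{[0,n_j]}$. These $\pi_l$ include all coordinates of $\eta$, hence
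\begin{equation}\label{eq:low}
|b|\lesssim\gamma_{j-4d}^{1/2}\norm{\hat x}_{[0,n_j]} .
\end{equation}
By \eqref{eq:err} and \eqref{eq:low}, $\norm u_{[0,n]}/\norm{\hat x}_{[0,n]}\to1$ uniformly in $u\ne0$. The same holds for $\Theta u$, with the same $\hat x$. So $J$ and $J'$ are asymptotically isometric at every $\la\in\Lambda$. These estimates also show that the least eigenvalue of $\Gamma_n$ tends to infinity.

\subsubsection*{Step 5: the multiplicity}
By \eqref{eq:sums}, $\sum\norm{B_n}<\infty$. A trace class perturbation preserves the a.c.\ part up to unitary equivalence \cite[Theorem X.4.4]{Kato}, so we may set $v_n\equiv0$. The operator then splits into $d$ scalar Jacobi operators.

In the free case the visible one has a.c.\ multiplicity $1$ on $\Lambda$. In the cut case it is a trace class perturbation of a direct sum of finite matrices, so it has no a.c.\ spectrum, as in \cite{SS}.

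For the hidden ones, Step 3 remains valid with $v_n\equiv0$. The sites of $\bigcup_jS_j$ contribute a finite amount to the norm of a solution. By \eqref{eq:Z} and \eqref{eq:tail}, the pair $(w_{n_j-1},w_{n_j})$ equals $(\omega_{2j-1},\omega_{2j})$ up to an error $\lesssim\gamma_j|\eta|$. If $m^{(i)}=1$, then $|\omega^{(i)}_{2j-1}|^2+|\omega^{(i)}_{2j}|^2\asymp1$ for every non-zero solution in this channel, because $|\la|<2$. So all these solutions have $\norm u_{[0,n_j]}^2\asymp j$, and none is subordinate. If $m^{(i)}=3$, then $3\la>2$, so \eqref{eq:omega} has an exponentially decaying solution in this channel. It yields a square summable, hence subordinate, solution.

By the Khan--Pearson theorem, the a.c.\ multiplicity of $J$ a.e.\ on $\Lambda$ is $\#\{i:m^{(i)}=1\}$ in the cut case, and one more in the free case. So the cut case realizes all pairs with $r,r'\le d-1$, and the free case all pairs with $r,r'\ge1$. Theorem~\ref{thm:C} is proved.\qed

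\subsection{No asymptotic criterion exists}
A Borel set $\calC$ of sequences of non-negative $2d\times2d$ matrices will be called an \emph{asymptotic criterion} if, together with $(\Gamma_n)$, it contains every sequence $(\Gamma'_n)$ such that $(1-o(1))\Gamma_n\le\Gamma_n'\le(1+o(1))\Gamma_n$ for large $n$. For $d=1$ the absence of subordinate solutions is such a criterion.

\begin{corollary}\label{cor:nocrit}
Let $d\ge2$. There is no asymptotic criterion $\calC$ such that, for every self-adjoint $J$ and a.e.\ $\la$,
\[
(\Gamma_n(\la))_{n\geq0}\in\calC\iff D(\la)\ne0 .
\]
The same is true with $\det D(\la)\ne0$ in place of $D(\la)\ne0$.
\end{corollary}

\begin{proof}
Suppose that $\calC$ exists. Take $J,J'$ as constructed above, with $(r,r')=(0,1)$ for the first claim and $(r,r')=(d-1,d)$ for the second. Given an invertible $A$ and Hermitian $B,C$, add two sites at the beginning of each operator, so that its Jacobi parameters become $(A,-\Id,A_0,A_1,\ldots)$ and $(B,C,B_0,B_1,\ldots)$. This does not change the a.c.\ multiplicity. For $n\ge2$ the new Gram matrices are $T^*\Gamma_{n-2}T$ plus a constant matrix, where
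\[
T=\begin{pmatrix}\Id&0\\C-\la&\Id\end{pmatrix}
\begin{pmatrix}A^{-1}&0\\0&A^*\end{pmatrix}
\begin{pmatrix}\Id&\la-B\\0&\Id\end{pmatrix}.
\]
For $\la\in\Lambda$ the constant matrix does not affect membership in $\calC$, since the least eigenvalue of $\Gamma_n$ tends to infinity.

For fixed $\la$, the map $(A,B,C)\mapsto T$ is a diffeomorphism onto the set of symplectic matrices with invertible upper left block. This set has full Haar measure in the symplectic group. Let $\mathcal T(\la)$ be the set of symplectic $T$ with $(T^*\Gamma_{n-2}(\la)T)_n\in\calC$, where $\Gamma_{-2}=\Gamma_{-1}=0$, and define $\mathcal T'(\la)$ in the same way for $J'$. By Fubini's theorem, for a.e.\ $\la\in\Lambda$ the set $\mathcal T(\la)$ is Haar null, while $\mathcal T'(\la)$ has full measure. But asymptotic isometry gives $\mathcal T'(\la)=\Theta\,\mathcal T(\la)$, where $\Theta$ is regarded as a symplectic matrix acting on initial data. This contradicts the invariance of the Haar measure.
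\end{proof}

\end{document}
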